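# The exact range of Jones' isomorphism for the cohomology algebra of free loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a path connected space and $k$ a nonzero commutative Noetherian ring. We prove that Jones' map $HH_*N^*(X;k)\to H^*(X^{S^1};k)$ is an isomorphism if and only if every $H^n(X;k)$ is finitely generated and $\pi_1X$ is either trivial or a finite $p$-group with $p$ nilpotent in $k$. For every space, we extend this map to a natural $\infty$-morphism of $E_\infty$-algebras defined on the classical Hochschild complex. This answers a question of Ndombol and Thomas.

## Introduction.

Let $k$ be a nonzero commutative Noetherian ring. Write $N^*X$ for the normalized singular cochains of a space $X$ with coefficients in $k$, and $LX=X^{S^1}$ for its free loop space. Jones [J] related the normalized Hochschild complex of $N^*X$ to $LX$ by a map
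$$\Theta:\mathfrak C N^*X\longrightarrow N^*LX ,$$
whose construction was completed by Ungheretti [U]. When $k$ is a field, Ndombol and Thomas [NT] put a product on $HH_*N^*X$, using Munkholm's strongly homotopy commutative (shc) structure [Mu]. Their main theorem states that $\Theta$ induces an algebra isomorphism if $X$ is simply connected. They ask whether $\Theta$ is a morphism of $A_\infty$-algebras.

The first part of this paper answers that question, with no hypothesis on $X$.

**Theorem 1.** *For every space $X$, the complex $\mathfrak CN^*X$ carries an $E_\infty$-structure for which $\Theta$ is the linear part of an $\infty$-morphism of $E_\infty$-algebras, and in particular of an $A_\infty$-morphism. The structure and the morphism are strictly natural in $X$. If $k$ is a field, the induced product on $HH_*N^*X$ is the shc product of [NT].*

The existence of an $E_\infty$-map in the derived sense is known. See Chataur and Thomas [CT], who use a larger complex built on a cofibrant model, and Ginot, Tradler and Zeinalian [GTZ]. Theorem 1 realizes it naturally on the classical complex and identifies the product. The method is modelled on Fresse's treatment of the bar construction [F1].

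The second part determines when $\Theta$ is a quasi-isomorphism. We say that $X$ has *finite type* if every $H^n(X;k)$ is a finitely generated $k$-module. We call a group *admissible* if it is trivial, or if it is a finite $p$-group for a prime $p$ that is nilpotent in $k$. Our main result is the following.

**Theorem 2.** *For a path connected space $X$, the following are equivalent:*

a) *the algebra map $\Theta_*:HH_*N^*X\to H^*(LX;k)$ is an isomorphism;*

b) *the algebra map $HC^-_*N^*X\to H^*_{S^1}(LX;k)$ is an isomorphism;*

c) *$X$ has finite type and $\pi_1X$ is admissible.*

*When they hold, the projection $\mathfrak CN^*X\to BN^*X$ onto the bar construction corresponds in cohomology to the restriction $H^*(LX;k)\to H^*(\Omega X;k)$.*

Over a field we locate the first degree of failure, and show that no other natural map does better.

**Theorem 3.** *Let $k$ be a field and $X$ a path connected space.*

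1) *If $\pi_1X$ is not admissible, then $\Theta_*$ is not surjective in degree $0$.*

2) *If $\pi_1X$ is admissible and $n$ is the least degree with $\dim H_n(X;k)=\infty$, then $\Theta_*$ is bijective below degree $2n-2$. In degree $2n-2$ it is injective but not surjective.*

3) *For every chain map $\mathfrak CN^*\to N^*L$ natural on all spaces, the image in $H^*(LX;k)$ is contained in that of $\Theta_*$.*

The earlier results on $\Theta$ that we know give sufficient conditions. For simply connected spaces of finite type see [J], [NT], [CT] and [U]. The passage to finite $p$-groups in characteristic $p$ follows from Dwyer's convergence theorem for the Eilenberg–Moore spectral sequence [D]; see also Shipley [Sh]. Our II-§1 is a version of Dwyer's argument.

The main new point is necessity, and above all the necessity of finite type. This condition is tacit in [J] and [NT]. In [CT] and [U] it is assumed in order to apply the Künneth theorem. We show that the failures of the Künneth theorem for the various powers of $X$ can never cancel in the Hochschild complex. Over $\mathbb Z$ this is not a formal consequence of the case of fields (example II-6.3). Models of $LX$ built from chains rather than cochains, such as that of [RS], are not subject to these restrictions.

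Theorem 2 also gives the exact range for higher Hochschild homology (II-5.2). The Noetherian hypothesis cannot be removed from Theorem 2 (example II-6.4), and we do not know a criterion valid over all commutative rings.

## Part I: The multiplicative structure.

Tensor products are over $k$ unless the factors are abelian groups. Degrees are upper degrees, except in II-§1. We write $A$ for the functor $N^*$, and also for its value on a space.

### 1. Review of the Hochschild complex and of Jones' map.

**1.1** Since $k$ is Noetherian, every product $k^S$ is flat. The map $k^S\otimes E\to E^S$ is bijective for finitely generated $E$, and hence injective for every module $E$.

For an abelian group $\Gamma$, or a complex of such, put $D(\Gamma)=R\mathrm{Hom}_{\mathbb Z}(\Gamma,k)$. The integral chain complex of $X$ is a direct sum of shifted two-term free resolutions of its homology groups. Hence, non-naturally,
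$$N^*X\cong\bigoplus_n D(H_n(X;\mathbb Z))[-n],\tag{1}$$
where each $D(H_n(X;\mathbb Z))$ is a complex $k^S\to k^{S'}$ in degrees $0$ and $1$.

It follows that tensor products with $N^*X$ are derived tensor products, and that $N^*X\otimes E=N^*(X;E)$ for finitely generated $E$. Moreover $X$ has finite type if and only if all the complexes $D(H_n(X;\mathbb Z))$ are perfect.

**1.2** Let $S^1_\bullet=\Delta^1/\partial\Delta^1$, so that $S^1_r=\{0,\dots,r\}$. The complex
$$\mathfrak CA=\bigoplus_{r\ge0}A\otimes\bar A^{\otimes r}[r],\qquad \bar A=A/k\cdot 1,$$
is the normalized total complex of the cyclic bar construction $r\mapsto A^{\otimes S^1_r}$. By the Dold–Kan decomposition, $A\otimes\bar A^{\otimes r}$ is a natural direct summand of $A^{\otimes (r+1)}$.

**1.3** Let $\mathcal F$ be the $\infty$-category of contravariant functors from spaces to the derived $\infty$-category of $k$, with the objectwise tensor product. We denote its mapping complexes by $\mathrm{map}$.

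The functor $A$ is a commutative algebra in $\mathcal F$. For a finite complex $K$, let $A^{\otimes K}$ be the colimit, in commutative algebras, of the constant diagram $A$ indexed by $K$. Evaluation at the points of $K$ gives a map of commutative algebras
$$\theta_K:A^{\otimes K}\to N^*(X^K),$$
natural in $K$ and $X$. For a finite set $K$ this is the Künneth map.

Since $A^{\otimes S^1}\simeq\mathfrak CA$ [MSV], the map $\theta_{S^1}$ factors as
$$\mathfrak CA\xrightarrow{\ \theta\ }TX:=|N^*(X^{S^1_\bullet})|\xrightarrow{\ \psi\ }N^*LX.\tag{2}$$
Here $\theta$ is the realization of the Künneth maps. The composite (2) is Jones' map; see 2.2.

### 2. Natural transformations between cochain functors.

We write $\mathrm{Nat}$ for the complex of strictly natural transformations between functors from topological spaces to complexes.

**2.1 Lemma.** *Let $F$ be a contravariant functor that takes weak equivalences to chain homotopy equivalences, and let $K$ be a finite complex. Evaluation at $\mathrm{id}_K$ is a chain homotopy equivalence*
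$$\mathrm{Nat}(F,N^*(-^K))\to\mathrm{Hom}(F(K),k).$$
*If $F(K)$ is homotopically projective, then $\mathrm{Nat}(F,N^*(-^K))\to\mathrm{map}(F,N^*(-^K))$ is an equivalence.*

**Proof.** A singular $q$-simplex of $X^K$ is a map $\Delta^q\times K\to X$. By the Yoneda lemma, the complex $\mathrm{Nat}$ is the normalized product totalization of the cosimplicial complex $q\mapsto\mathrm{Hom}(F(\Delta^q\times K),k)$.

This cosimplicial object is constant in the chain homotopy category, so its normalized summands are contractible for $q>0$. The kernel of evaluation is therefore the limit of a tower of degreewise split surjections with contractible kernels, and it is contractible. Evaluation is degreewise split surjective, so the first assertion follows.

By the $\infty$-categorical Yoneda lemma, the same evaluation identifies $\mathrm{map}(F,N^*(-^K))$ with $R\mathrm{Hom}(F(K),k)$. This gives the second assertion. ∎

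**2.2** Both hypotheses of 2.1 hold for $A^{\otimes V}$, where $V$ is a finite set. They pass to shifts, sums and summands. They also pass to functors with a degreewise split exhaustive filtration $0=F_{-1}\subset F_0\subset\cdots$ whose quotients satisfy them. In particular they hold for $(\mathfrak CA)^{\otimes n}$.

For finite sets $V$ and $W$, the complex $\mathrm{map}(A^{\otimes V},N^*(-^W))$ is thus the free module on the maps $V\to W$, placed in degree $0$. So the corresponding mapping spaces are discrete. Consequently the cup product has only one coherent refinement in $\mathcal F$. Likewise the Künneth maps assemble in only one way into a coherent natural simplicial map, and $\theta$ agrees with the map of [U].

By 2.1, the map (2) is represented by a strictly natural chain map, unique up to natural homotopy. We fix one and call it $\Theta$.

**2.3 Proposition.** *If $k$ is a field, the shc product on $HH_*A$ is the product of the commutative algebra $A^{\otimes S^1}$.*

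**Proof.** Munkholm's structure provides maps of differential graded algebras
$$A\otimes A\xleftarrow{\ \simeq\ }\Omega B(A\otimes A)\longrightarrow A,$$
natural in pointed spaces and inducing the cup product. The shc product is the shuffle map $HH_*A\otimes HH_*A\to HH_*(A\otimes A)$, followed by the map induced by this zigzag [NT, I-4.1]. The product of $A^{\otimes S^1}$ is obtained in the same way from the multiplication $A\otimes A\to A$ of the commutative algebra $A$. It suffices to show that these two maps of associative algebras are homotopic, in the analogue of $\mathcal F$ for pointed spaces.

In that category $\mathrm{map}(F,A)\simeq R\mathrm{Hom}(F(S^0),k)$. So the space of maps from any sum of tensor powers of $A$ to $A$ is discrete. Resolve $A\otimes A$ by its standard simplicial resolution by free algebras. This exhibits the space of algebra maps $A\otimes A\to A$ as a totalization of discrete spaces, and hence as a subset of $\mathrm{Hom}(H^0(S^0;k)^{\otimes2},k)$. Both maps induce the cup product on $H^0(S^0;k)$, so they are homotopic. ∎

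**2.4 Remark.** We do not use [NT, Lemma II-3.9], which asserts that the cochains of $LX$ are corepresentable on contractible models. That assertion cannot hold. By the acyclic model theorem it would force the composite $LX\to X\to LX$ to induce the identity in cohomology. Lemma 2.1 replaces it, with the circle as model.

### 3. The Hochschild module.

**3.1** The complexes $\mathcal Z(V)=\mathrm{Nat}(A^{\otimes V},A)$ form an operad, a version of the Eilenberg–Zilber operad of [HS]. By 2.1 each of them is chain homotopy equivalent to $k$. Let $\mathcal P$ be the associated symmetric monoidal dg category. Its objects are the finite sets, and
$$\mathcal P(V,W)=\bigoplus_{f:V\to W}\ \bigotimes_{w\in W}\mathcal Z(f^{-1}w).$$

By a *module* we mean a contravariant dg functor from $\mathcal P$ to complexes. Modules have a tensor product, the Day convolution. The representable modules $P^V=\mathcal P(-,V)$ satisfy $P^V\otimes P^W=P^{V\sqcup W}$.

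A module $Q$ defines a functor on spaces, $Q_A=Q\otimes_{\mathcal P}A^{\otimes(-)}$. The assignment $Q\mapsto Q_A$ preserves colimits and tensor products, and sends $P^V$ to $A^{\otimes V}$.

The cup product and its unit make $P=P^{\{1\}}$ an associative algebra in modules. Put $M=\mathfrak CP$, so that $M_A=\mathfrak CA$.

Call a module *cellular* if it has an exhaustive filtration $0=Q_{-1}\subset Q_0\subset\cdots$ whose quotients are finite sums of shifts of summands of representable modules. Such a filtration splits when differentials are forgotten. All the modules $M^{\otimes n}$ are cellular.

**3.2 Proposition.** *For every cellular module $Q$, composition with $\Theta$ is a quasi-isomorphism*
$$\Theta_\sharp:\mathrm{Hom}_{\mathcal P}(Q,M)\to\mathrm{Nat}(Q_A,N^*L).$$

**Proof.** Both sides turn the filtration of $Q$ into a tower of surjections, of which they are the limit. So we may take $Q=P^V$. The source is then the realization of $r\mapsto\mathcal P(V,S^1_r)$.

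For a finite complex $K$, put $R(K)=\mathrm{map}(A^{\otimes V},N^*(-^K))$. By the Yoneda lemma and the Künneth theorem, $R(K)\simeq C_*(K^V;k)$, naturally in $K$. By 2.1 and (2), the map $\Theta_\sharp$ is the composite
$$|\mathcal P(V,S^1_\bullet)|\to|R(S^1_\bullet)|\to R(S^1).$$
The first map is an equivalence in each simplicial degree. Indeed, both sides have homology free on the maps $V\to S^1_r$, and these bases correspond. The second map is an equivalence because geometric realization commutes with finite products of spaces and with chains. ∎

**3.3 Lemma.** *There is a map of modules $\mu:M\otimes M\to M$ such that $\mu_A$ represents the product of $A^{\otimes S^1}$.*

**Proof.** Applied to cofibrant modules, $Q\mapsto Q_A$ gives a symmetric monoidal, colimit-preserving functor from the derived $\infty$-category of modules to $\mathcal F$. By 2.1 it induces an equivalence from the endomorphism operad of $P$ to that of $A$. So the commutative algebra structure of $A$ lifts to $P$, extending the associative structure of $P$.

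Then $M\simeq P^{\otimes S^1}$ is a commutative algebra that lifts $A^{\otimes S^1}$. Its product is represented by a strict map, because $M\otimes M$ is cofibrant. ∎

### 4. Proof of theorem 1.

**4.1** Let $\mathcal E$ be the Barratt–Eccles operad, without arity zero. It contains the associative operad, and it acts naturally on normalized cochains, extending the cup product [BF]. Let $\mathcal K$ be its operadic bar construction. Then $\mathcal K(1)=k$, and $\mathcal K(n)$ is a homologically bounded below complex of free $k[\Sigma_n]$-modules.

We use the following definitions, valid over any ring [F2]. An *$E_\infty$-structure* on a complex $C$ is an action of the cobar construction of $\mathcal K$. Equivalently, it is a square-zero coderivation of
$$\mathcal K(C)=\bigoplus_{n\geq 1}\mathcal K(n)\otimes_{\Sigma_n}C^{\otimes n}$$
that is the sum of the internal differential and of components $m_n$, $n\ge2$. An *$\infty$-morphism* is a map of the resulting dg coalgebras. It has components $f_n$, $n\ge1$. Restriction to the associative operad gives $A_\infty$-structures and $A_\infty$-morphisms.

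**4.2** Let $\delta'$ be the codifferential of $\mathcal K(N^*L)$. Starting from $f_1=\Theta$, we construct
$$m_n\in\mathrm{Hom}_{\Sigma_n}\big(\mathcal K(n),\mathrm{Hom}_{\mathcal P}(M^{\otimes n},M)\big),\qquad f_n\in\mathrm{Hom}_{\Sigma_n}\big(\mathcal K(n),\mathrm{Nat}((\mathfrak CA)^{\otimes n},N^*L)\big)$$
by an induction of the kind introduced by Kadeishvili [K]. By 3.2 and the freeness of $\mathcal K(n)$, the map $\Theta_\sharp$ is a quasi-isomorphism between these two complexes. Denote their differentials by $\partial$.

Suppose the components of arity less than $n$ have been chosen, and set the others equal to zero. They define a coderivation $\delta$ of $\mathcal K(M)$ and a coalgebra map $f:\mathcal K(\mathfrak CA)\to\mathcal K(N^*L)$. The induction hypothesis is that $\delta^2$ and $e=\delta'f-f\delta$ vanish in arities less than $n$.

Let $a$ and $b$ be the arity $n$ components of $\delta^2$ and $e$. The identities $\delta\delta^2=\delta^2\delta$ and $\delta'e+e\delta=-f\delta^2$ give
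$$\partial a=0,\qquad\partial b=-\Theta_\sharp a.$$
Since the cone of $\Theta_\sharp$ is acyclic, there are $m_n$ and $f_n$ with
$$a+\partial m_n=0,\qquad b+\partial f_n-\Theta_\sharp m_n=0.$$
These equations say that, once $m_n$ and $f_n$ are added, $\delta^2$ and $e$ vanish in arity $n$. This completes the induction. All the maps obtained are strictly natural in $X$.

**4.3** Let $m:M\otimes M\to M$ be the product of the underlying $A_\infty$-structure. The equation in arity $2$ says that $\Theta_\sharp m$ is naturally homotopic to $\cup\circ(\Theta\otimes\Theta)$. By 1.3 and 2.1, so is $\Theta_\sharp\mu$. Hence $m\simeq\mu$ by 3.2. Over a field, $m$ therefore induces the shc product, by 2.3. This proves Theorem 1. ∎

**4.4 Remark.** The cochain-level product $\Phi$ of [NT] depends on the choice of a section. For a fixed $X$ and any such choice, $\Phi$ and $m_A$ agree in cohomology. Since $k$ is then a field, they differ by the boundary of a homotopy $h$. Conjugate the $A_\infty$-codifferential by the coalgebra automorphism with components $(\mathrm{id},\pm h,0,\dots)$. The result is an $A_\infty$-structure whose product is exactly $\Phi$, and $\Theta$ is still the linear part of an $A_\infty$-morphism.

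## Part II: The range of the isomorphism.

From now on $X$ is path connected and $\pi=\pi_1X$. We study the two maps in (2) separately. The map $\psi$ detects the fundamental group, and $\theta$ detects finite type.

### 1. The fundamental group.

Let $I$ be the augmentation ideal of $k[\pi]$. The following fact is due to Connell [Co].

**1.1 Lemma.** *The ideal $I$ is nilpotent if and only if $\pi$ is admissible.*

**Proof.** If $I$ is nilpotent, it annihilates a nonzero element of $k[\pi]$. This element is invariant under translation, so $\pi$ is finite. Let $g\in\pi$ have prime order $p$. Then $g-1$ is nilpotent over the residue field of every prime ideal of $k$, so all these fields have characteristic $p$. Thus $p$ is nilpotent in $k$. At most one prime has this property, so $\pi$ is a $p$-group.

Conversely, for a finite $p$-group the augmentation ideal of $\mathbb F_p[\pi]$ is nilpotent. So a power of $I$ lies in $p\,k[\pi]$. ∎

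**1.2** Let $Y\to X\times X$ be any map. Pull back along it the path fibration $X^{[0,1]}\to X\times X$ and its cosimplicial model $X^{\Delta^1_\bullet}$. This gives a space $Y'$, a cosimplicial space $Y^\bullet$ with terms $Y\times X^r$, and a map
$$\psi_Y:|N^*(Y^\bullet)|\to N^*Y'.$$
For the diagonal $X\to X\times X$, this is $\psi$.

**1.3 Proposition.** *If $\pi$ is admissible, then $\psi_Y$ is an equivalence for every $Y$. Conversely, if $H^0\psi$ is surjective, then $\pi$ is admissible.*

**Proof.** We use lower degrees, and work with local systems of complexes on $X$ in the $\infty$-categorical sense. Let $U$ be the monad sending a local system $E$ to the constant system $C_*(X;E)$. Let $J$ be the fibre of the unit $\mathrm{id}\to U$.

The partial totalization $\mathrm{Tot}_s$ is the limit over the nonempty subsets of $\{0,\dots,s\}$. It follows, as in [MNN, 2.14], that
$$\mathrm{fib}\big(E\to\mathrm{Tot}_s\,U^{\bullet+1}E\big)\simeq J^{s+1}E.$$
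The transition maps are given by $J\to\mathrm{id}$ on the innermost factor. We need two observations.

(i) If $E$ is connective, then $H_0E\to H_0UE$ is the projection onto the $\pi$-coinvariants. So $JE$ is connective, and $H_0JE\to H_0E$ has image $I\cdot H_0E$. By induction, $H_0J^sE\to H_0E$ has image $I^sH_0E$.

(ii) If $E$ is constant, then $E\to UE$ has a retraction. So $JE\to E$ is null, and so are all the transition maps.

For $x\in X$, let $E_x(y)$ be the chains on the space of paths from $y$ to $x$. The monad $U$ is the linearization of the monad $Z\mapsto X\times Z$ on spaces over $X$. Hence $(U^{\bullet+1}E_x)(y)$ is the chain complex of $\{y\}\times X^\bullet\times\{x\}$, which is the fibre of $X^{\Delta^1_\bullet}$ over $(y,x)$. Taking homology of $Y$ commutes with the finite limit $\mathrm{Tot}_s$. Therefore
$$F_s:=\mathrm{fib}\big(C_*Y'\to\mathrm{Tot}_s\,C_*Y^\bullet\big)\simeq C_*(Y;\mathcal J_s),$$
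where $\mathcal J_s$ is a local system on $X\times X$ with stalks $(J^{s+1}E_x)(y)$. The $s$-skeleton of $|N^*(Y^\bullet)|$ is the dual of $\mathrm{Tot}_s\,C_*Y^\bullet$. So the cofibre of $\psi_Y$ is $\mathrm{colim}_s\,R\mathrm{Hom}(F_s,k)$.

Suppose that $I$ is nilpotent. Every truncation $\tau_{\le i}E_x$ is then a finite extension of constant systems. By (i), $H_iJ^sE_x=H_iJ^s\tau_{\le i}E_x$. By (ii), this tower is pro-zero, since pro-zero towers are closed under extensions. As $X\times X$ is connected, the tower of local systems $H_i\mathcal J_s$ is pro-zero for each $i$.

The Serre and universal coefficient spectral sequences have finitely many terms in each total degree. The first shows that the towers $H_iF_s$ are pro-zero. The second then shows that the cofibre of $\psi_Y$ vanishes.

Conversely, let $\chi\in H^0(LX;k)$ be the characteristic function of the null-homotopic loops. If $\chi$ is in the image of $H^0\psi$, it comes from some skeleton, so it vanishes on the image of some $H_0F_s$. Restrict $\chi$ to $H_0(\Omega X;k)=k[\pi]$, where it is the coefficient of $1$. By (i) it vanishes on $I^{s+1}$. This ideal is invariant under translation, so all coefficients of all its elements vanish. Thus $I^{s+1}=0$. ∎

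The last step is the analogue of Chen's observation that iterated integrals of length $s$ vanish on $I^{s+1}$ [Ch].

### 2. The Künneth defect.

**2.1** For a finite set $V$, let $G(V)$ be the cofibre of $\theta_V:A^{\otimes V}\to N^*(X^V)$. This is a functor of $V$, and it vanishes when $|V|\le1$. The cofibre of $\theta$ is $|G(S^1_\bullet)|$.

Choose a base point, and let $\bar C$ be the reduced integral chain complex of $X$. Put
$$G_r=\mathrm{cofib}\big(\bar A^{\otimes r}\to\mathrm{Hom}(\bar C^{\otimes r},k)\big).$$
The Eilenberg–Zilber theorem gives $H^*G(V)=\bigoplus_{W\subset V}H^*G_{|W|}$, compatibly with injections of finite sets. Let $\tau$ be the involution of $H^*G_2$ that exchanges the two factors.

For $V=S^1_r$, the summands not reached by degeneracies are those with $W\supset\{1,\dots,r\}$. So the skeletal filtration gives a spectral sequence
$$E_1^{-r,q}=H^qG_r\oplus H^qG_{r+1}\ \Longrightarrow\ H^{q-r}(\mathrm{cofib}\,\theta).\tag{3}$$
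It converges because the filtration is increasing, exhaustive and bounded below.

**2.2 Lemma.** *Let $z\in H^qG_2$ be nonzero, with $\tau z=-z$. Suppose that $H^jG_r=0$ whenever $r\ge3$ and $j\le q+r-3$. Then $z\in E_1^{-2,q}$ survives to a nonzero element of $E_\infty$.*

**Proof.** The class $z$ comes from the subset $\{1,2\}$ of $S^1_2$. The three face maps send the pair $(1,2)$ to $(0,1)$, $(1,1)$ and $(1,0)$. The middle one factors through a point, on which $G$ vanishes. So the first differential of $z$ is $z+\tau z=0$. The column $r=0$ is zero, so $z$ is a permanent cycle.

The differentials that could hit $z$ start from the groups $E_1^{-r,q+r-3}$ with $r\ge3$. These vanish by hypothesis. ∎

**2.3** For abelian groups $\Gamma_1,\dots,\Gamma_r$, put
$$G\langle\Gamma_1,\dots,\Gamma_r\rangle=\mathrm{cofib}\big(D(\Gamma_1)\otimes\dots\otimes D(\Gamma_r)\to D(\Gamma_1\otimes^L\dots\otimes^L\Gamma_r)\big).$$
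Writing $H_i=H_i(X;\mathbb Z)$, the splitting (1) gives
$$G_r\simeq\bigoplus_{i_1,\dots,i_r\ge1}G\langle H_{i_1},\dots,H_{i_r}\rangle[-i_1-\dots-i_r].\tag{4}$$
The construction is exact in each variable, and it has two further properties.

a) *It vanishes if at most one $D(\Gamma_j)$ is not perfect.* Indeed, if $D(\Gamma)$ is perfect, the map
$$D(\Gamma)\otimes D(C)\to R\mathrm{Hom}_{\mathbb Z}(C,D(\Gamma))=D(\Gamma\otimes^LC)$$
is an equivalence for every complex $C$.

b) *It has no cohomology in negative degrees.* Indeed, use two-term free resolutions. By I-1.1 the map is then an injection of complexes concentrated in nonnegative degrees.

In particular, *$\theta$ is an equivalence if $X$ has finite type*. Property a) also gives the Künneth theorem for any finite product of spaces of finite type.

### 3. Proof of theorem 3.

**3.1 Proposition.** *Let $k$ be a field, and let $n$ be the least degree for which $\dim H_n(X;k)=\infty$. Then $H^j\theta$ is bijective for $j<2n-2$. For $j=2n-2$ it is injective but not surjective.*

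**Proof.** In this proof homology has coefficients in $k$. The space $H^*G_r$ is the sum of the cokernels of the injections
$$H^{i_1}\otimes\dots\otimes H^{i_r}\to(H_{i_1}\otimes\dots\otimes H_{i_r})^\vee,\qquad i_j\ge1.$$
Such a cokernel vanishes unless at least two indices are $\ge n$. So $H^jG_r=0$ for $j<2n+r-2$. By (3), the cofibre of $\theta$ has no cohomology below degree $2n-2$. This proves the assertions of bijectivity and injectivity.

The space $H^{2n}G_2$ consists of the bilinear forms on $H_n$, modulo the forms of finite rank. Divide a basis of $H_n$ into two families $(u_i)$ and $(v_i)$, indexed by the same infinite set. Let $c$ be the form with $c(u_i,v_i)=1$ that vanishes on all other pairs of basis vectors. Regard $c$ as a class in $H^{2n}(X\times X)$, and put $b=c-\tau c$.

The form $b$ has infinite rank, and $\tau b=-b$. Its class $z\in H^{2n}G_2$ satisfies the hypotheses of 2.2 with $q=2n$.

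We now lift $z$ to $TX$. Pull $b$ back along $(x_0,x_1,x_2)\mapsto(x_1,x_2)$. This gives an element of $E_1^{-2,2n}$ in the skeletal spectral sequence of $TX$. Its first differential is $b+\tau b$ minus a pullback of $\Delta^*b$, where $\Delta$ is the diagonal of $X$. This is zero, since $\Delta^*\tau=\Delta^*$.

The second differential lands in the column $r=0$. That column survives, because the constant loops split $N^*X$ off $TX$. So our element is a permanent cycle. It represents a class in $H^{2n-2}TX$ whose image in the cofibre of $\theta$ is detected by $z$, and is therefore nonzero. This class is not in the image of $\theta$. ∎

**3.2 End of the proof of theorem 3.** Part 1 follows from 1.3, because $\Theta$ factors through $\psi$. Part 2 follows from 1.3 and 3.1.

For part 3, apply I-3.2 with $Q=M$. It shows that every natural chain map $\mathfrak CA\to N^*L$ is naturally homotopic to $\Theta\circ\varphi_A$, for some endomorphism $\varphi$ of $M$. ∎

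### 4. Proof of theorem 2.

**4.1** In 4.2 and 4.3, $k$ is a Noetherian domain that contains no field. Thus $k$ has characteristic zero, and the set $\Pi$ of prime numbers not invertible in $k$ is nonempty.

Let $\Lambda\subset k$ be the ring obtained from $\mathbb Z$ by inverting the primes outside $\Pi$. Let $\kappa$ be the fraction field of $k$. The *rank* of a $k$-module is the dimension of its tensor product with $\kappa$. For $p\in\Pi$, write $\hat k_p=\lim k/p^e$. This is a flat $k$-algebra, and it contains $k$ by Krull's intersection theorem.

**4.2 Lemma.** *If $\hat k_p$ has rank one, then $\hat k_p=k$.*

**Proof.** In this case $k\subset\hat k_p\subset\kappa$. Let $u=1+pa$ with $a\in k$, and let $\ell\ne p$ be a prime. By Hensel's lemma, $u$ has an $\ell^j$-th root in $\hat k_p$ for every $j$. So every discrete valuation of $\kappa$ vanishes on $u$.

Each localization of $k$ at a maximal ideal is dominated by a discrete valuation ring of $\kappa$ [St, 00PH]. Hence $u$ is a unit, and $p$ lies in the Jacobson radical. It follows that $\hat k_p$ is faithfully flat. Thus $b\hat k_p\cap k=bk$ for all $b\in k$, which gives $\hat k_p=k$. ∎

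**4.3 Proposition.** *Let $\Gamma$ be an abelian group such that $\Gamma/p$ and $\Gamma[p]=\ker(p:\Gamma\to\Gamma)$ are finite for all $p\in\Pi$. Suppose that $D(\Gamma)$ is not perfect. Then the exchange of factors has both eigenvalues $+1$ and $-1$ on $H^1G\langle\Gamma,\Gamma\rangle\otimes\kappa$.*

**Proof.** Replacing $\Gamma$ by $\Gamma\otimes\Lambda$ changes neither the hypotheses nor the conclusion. So we assume that $\Gamma$ is a $\Lambda$-module. It is not finitely generated, since $D(\Gamma)$ is not perfect.

Put $E(\Gamma)=\mathrm{Ext}(\Gamma,k)\otimes\kappa$. We shall use the equivariant exact sequence
$$H^1(D(\Gamma)^{\otimes2})\to H^1D(\Gamma\otimes^L\Gamma)\to H^1G\langle\Gamma,\Gamma\rangle\to H^2(D(\Gamma)^{\otimes2})\to H^2D(\Gamma\otimes^L\Gamma).\tag{5}$$
After tensoring with $\kappa$, the fourth term is $E(\Gamma)\otimes_\kappa E(\Gamma)$. The exchange acts on it by $u\otimes v\mapsto-v\otimes u$. It suffices to find each eigenvalue in a subquotient of the middle term.

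*Step 1: $\hat k_p$ has rank at least $2$ for every $p\in\Pi$.*

Otherwise $k$ is $p$-adically complete, by 4.2. The complex $D(\Gamma)/p=R\mathrm{Hom}(\Gamma,k/p)$ has finitely generated cohomology, because $\Gamma/p$ and $\Gamma[p]$ are finite. So each $H^iD(\Gamma)/p$ is finitely generated.

Choose a map $k^a\to H^iD(\Gamma)$ that is onto modulo $p$. Derived $p$-complete modules are closed under products, kernels and cokernels, and such a module is zero if it is $p$-divisible [St, 091N]. So this map is onto. Then $D(\Gamma)$ is perfect, a contradiction.

*Step 2: the case $\Lambda\subset\Gamma\subset\mathbb Q$, with $\Gamma$ not finitely generated.*

Here $\Gamma/\Lambda=\bigoplus_{p\in S}\mathbb Z/p^{e_p}$, with $S\subset\Pi$ and $1\le e_p\le\infty$. Either $S$ is infinite or some $e_p$ is infinite. The complex $D(\Gamma)$ is the fibre of the canonical map
$$k\to R=\prod_{p\in S}k/p^{e_p},$$
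where $k/p^\infty$ means $\hat k_p$.

We claim that this map is injective and that $R$ has rank at least $2$. If some $e_p=\infty$, this follows from Step 1. Suppose that $S$ is infinite. A nonzero element of $k$ lies in only finitely many height one primes, so it is divisible by only finitely many $p\in\Pi$. Hence $k$ embeds in the product over any infinite subset of $S$. Splitting $S$ into two infinite subsets proves the claim.

Thus $\mathrm{Hom}(\Gamma,k)=0$ and $E(\Gamma)\neq0$. The same argument applies to $\Gamma\otimes\Gamma$, which is again a subgroup of $\mathbb Q$ of this kind. Sequence (5) becomes
$$0\to E(\Gamma\otimes\Gamma)\to H^1G\langle\Gamma,\Gamma\rangle\otimes\kappa\to E(\Gamma)\otimes_\kappa E(\Gamma)\to0.$$
The exchange is the identity on $\Gamma\otimes\Gamma$, so the left term provides the eigenvalue $+1$. The elements $u\otimes u$ on the right provide $-1$.

*Step 3: $\Gamma$ has finite rank over $\Lambda$.*

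By exactness and 2.3 a), dividing $\Gamma$ by a finitely generated submodule does not change $G\langle\Gamma,\Gamma\rangle$ or its involution. Dividing by a free submodule of maximal rank, we may assume that $\Gamma$ is torsion. Each $\Gamma[p]$ is still finite.

Every primary component of $\Gamma$ is then a finite sum of groups $\mathbb Z/p^e$ with $e\le\infty$. Since $\Gamma$ is not finitely generated, it has a direct summand $\Gamma_1/\Lambda$, with $\Gamma_1$ as in Step 2. So $G\langle\Gamma_1,\Gamma_1\rangle\simeq G\langle\Gamma_1/\Lambda,\Gamma_1/\Lambda\rangle$ is an equivariant summand of $G\langle\Gamma,\Gamma\rangle$, and Step 2 applies.

*Step 4: $\Gamma$ has infinite rank over $\Lambda$.*

Let $\Gamma'$ be the quotient of $\Gamma$ by its torsion. Fix $p\in\Pi$, and put $s=\dim\Gamma'/p$, which is finite. For any $m$, choose a pure submodule $\Gamma''\subset\Gamma'$ of rank $m$. Choose $\Lambda^m\subset\Gamma''$, and let $\Gamma_0$ be the torsion quotient $\Gamma''/\Lambda^m$. We have an exact sequence
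$$0\to\Gamma_0[p]\to\mathbb F_p^m\to\Gamma''/p\to\Gamma_0/p\to0,$$
and $\dim\Gamma''/p\le s$ by purity. The number of summands $\mathbb Z/p^\infty$ in $\Gamma_0$ is $\dim\Gamma_0[p]-\dim\Gamma_0/p$, which is at least $m-s$.

By Step 1, $\mathrm{Ext}(\Gamma_0,k)$ has rank at least $2(m-s)$. The module $\mathrm{Ext}(\Gamma'',k)$ is its quotient by an image of $k^m$. Hence $\dim E(\Gamma'')\ge m-2s$. Since $E(\Gamma')$ maps onto $E(\Gamma'')$ and $m$ is arbitrary, $E(\Gamma')$ has infinite dimension.

As $k$ has no $\mathbb Z$-torsion, $E(\Gamma')$ embeds in $E(\Gamma)$. The last map of (5) kills $E(\Gamma')\otimes_\kappa E(\Gamma')$, because on this subspace it factors through $H^2D(\Gamma'\otimes\Gamma')\otimes\kappa=0$. So this subspace is a subquotient of $H^1G\langle\Gamma,\Gamma\rangle\otimes\kappa$. Its symmetric and alternating tensors provide the two eigenvalues. ∎

We return to an arbitrary nonzero Noetherian ring $k$.

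**4.4 Proof that a) and c) are equivalent.** If c) holds, then $\psi$ is an equivalence by 1.3 and $\theta$ is an equivalence by 2.3.

Suppose that a) holds. Then $H^0\psi$ is surjective. By 1.3, $\pi$ is admissible and $\psi$ is an equivalence. So $\theta$ is an equivalence. By I-1.1, the same is true with coefficients in any quotient ring of $k$.

The module $k$ has a finite filtration with quotients $k/\mathfrak q$, where the $\mathfrak q$ are prime ideals. It suffices to prove finite type over each $k/\mathfrak q$, so we may assume that $k$ is a domain. By 3.1, $X$ has finite type over $k/\mathfrak m$ for every maximal ideal $\mathfrak m$.

If $k$ contains a prime field $k_0$, it follows that each $H_n(X;k_0)$ has finite dimension. Then $H^n(X;k)=\mathrm{Hom}_{k_0}(H_n(X;k_0),k)$ is finitely generated.

Otherwise we are in the situation of 4.1. No prime is nilpotent in $k$, so $X$ is simply connected. Each $p\in\Pi$ lies in a maximal ideal, so $X$ has finite type over $\mathbb F_p$. Hence the integral homology groups $H_i$ have $H_i/p$ and $H_i[p]$ finite.

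Suppose that some $D(H_n)$ is not perfect, and take $n$ minimal. In (4), a nonzero summand has all its indices $\ge2$ and at least two of them $\ge n$. By 2.3 b),
$$H^jG_r=0\quad\text{for } j<2n+2(r-2).$$
For $r\ge3$ this range contains all $j\le q+r-3$, where $q=2n+1$.

On the summand $H^1G\langle H_n,H_n\rangle$ of $H^qG_2$, the involution $\tau$ is $(-1)^n$ times the exchange. By 4.3 it is not the identity, whatever the parity of $n$. So there is a nonzero class $z=w-\tau w$ in $H^qG_2$. By 2.2, $\theta$ is not an equivalence. This contradiction shows that $X$ has finite type.

**4.5 End of the proof of theorem 2.** The map $\theta_{S^1}$ is $S^1$-equivariant, by its naturality in $K$. On homotopy fixed points it gives the algebra map in b); see [H] for the identification with $HC^-$. Homotopy fixed points detect equivalences, because of the Gysin cofibre sequence $C^{hS^1}[-2]\to C^{hS^1}\to C$. So a) and b) are equivalent.

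Finally, $\Omega X$ is the fibre of $LX\to X$. So the composite $A^{\otimes S^1}\to N^*LX\to N^*\Omega X$ factors through the commutative algebra
$$A^{\otimes S^1}\otimes_Ak\simeq k\otimes_Ak\simeq BA.$$
The resulting algebra map $BA\to N^*\Omega X$ is the Eilenberg–Moore map. It is the realization of the Künneth maps followed by $\psi_Y$, with $Y$ a point. Under c) it is an equivalence, by 2.3 and 1.3. ∎

### 5. Mapping spaces.

**5.1 Lemma.** *Let $Y\to B\leftarrow Z$ be maps between spaces of finite type, and suppose that all fundamental groups of $B$ are admissible. Then the homotopy pullback $Y\times_BZ$ has finite type, and*
$$N^*Y\otimes^L_{N^*B}N^*Z\simeq N^*(Y\times_BZ).$$

**Proof.** The space $B$ has finitely many components, so we may assume it connected. The equivalence follows from the Künneth theorem of 2.3, and from 1.3 applied to $Y\times Z\to B\times B$.

A finitely generated module over the group ring of an admissible group has a finite filtration whose quotients are finitely generated and have trivial action. So the universal cover $\tilde B$ has finite type. The complex $N^*\Omega\tilde B\simeq BN^*\tilde B$ is filtered by word length. Its $r$-th quotient has finitely generated cohomology groups, which vanish below degree $r$. Hence $\Omega B$ has finite type.

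Now apply the Serre spectral sequence to $\Omega B\to Y\times_BZ\to Y\times Z$. Its monodromy factors through the admissible group $\pi_1B\times\pi_1B$, so its $E_2$-terms are finitely generated. ∎

**5.2 Corollary.** *Let $X$ be path connected and $d\ge1$. The following are equivalent:*

a) *$\theta_K:A^{\otimes K}\to N^*(X^K)$ is an equivalence for the torus $K=(S^1)^d$;*

b) *$\theta_K$ is an equivalence for every finite complex $K$ of dimension at most $d$;*

c) *$X$ has finite type, and $\pi_1X,\dots,\pi_dX$ are admissible.*

**Proof.** Admissible groups are closed under subgroups, quotients and extensions.

Assume c). We prove b), together with the finite type of $X^K$, by induction on the dimension and the number of cells. For finite sets this is the Künneth theorem. Otherwise write $K=K'\cup e^j$ with $j=\dim K\ge1$, and put $B=X^{S^{j-1}}$. The exact sequences $\pi_jX\to\pi_1B\to\pi_1X$ show that the fundamental groups of $B$ are admissible. We have
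$$X^K\simeq X^{K'}\times_BX,\qquad A^{\otimes K}\simeq A^{\otimes K'}\otimes_{A^{\otimes S^{j-1}}}A,$$
so 5.1 completes the induction. Clearly b) implies a).

Assume a). The circle is a retract of the torus, so $\theta_{S^1}$ is an equivalence. By Theorem 2, $X$ has finite type and $\pi_1X$ is admissible. If $d>1$, the equivalence $A^{\otimes S^1}\simeq N^*LX$ identifies the map in a) with the map for the space $LX$ and the torus $(S^1)^{d-1}$.

The component $L_0X$ of the constant loops is a retract of $LX$ up to weak equivalence. So it satisfies a) for $d-1$. By induction, $\pi_iL_0X$ is admissible for $1\le i\le d-1$. This group contains $\pi_{i+1}X$, which proves c). ∎

### 6. Examples.

**6.1 Finite fundamental groups.** For $X=\mathbb RP^n$ with $2\le n\le\infty$, the map $\Theta_*$ is an isomorphism exactly when $2$ is nilpotent in $k$. Whether $X$ is a nilpotent space plays no role.

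In particular, the range quoted in the introduction of [U] (any ring, and any nilpotent space of finite type with finite fundamental group) needs a restriction on the ring. For $X=\mathbb RP^\infty$ and $k=\mathbb Q$ one sees this directly: $HH_*N^*X=\mathbb Q$, while $LX$ has two components.

**6.2 An infinite wedge of $2$-spheres.** This space is simply connected. By Theorem 3, over any field, no natural chain map induces a surjection from $HH_*N^*X$ onto $H^2(LX;k)$. So a finiteness hypothesis must be read into [NT, Theorem 2].

**6.3 The Moore space $X=M(\mathbb Z/p^\infty,2)$.** This space has finite type over every field. If $k$ has no $p$-torsion, its reduced cohomology is $\hat k_p$, in degree $3$. Thus $\Theta_*$ is an isomorphism over every field and over the $p$-adic integers $\mathbb Z_p$. It is not an isomorphism over $\mathbb Z$ or over $\mathbb Z_{(p)}$.

The case of $\mathbb Z_p$ also shows that the finiteness condition in Theorem 2 must be put on cohomology, since $H_2(X;\mathbb Z_p)$ is not finitely generated.

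**6.4 A ring that is not Noetherian.** The field $\mathbb Q_p$ is transcendental over $\mathbb Q$, so it has a valuation ring $\mathcal O\neq\mathbb Q_p$ containing $\mathbb Q$. Put $k=\mathbb Z_p\cap\mathcal O$. Neither valuation ring contains the other. So $k$ has two maximal ideals, with localizations $\mathbb Z_p$ and $\mathcal O$ [Ma, Theorem 12.2]. Torsion-free $k$-modules are therefore flat. The construction of $\Theta$ and Proposition 1.3 remain valid, since they use the Noetherian hypothesis only through the flatness of $k^S$.

Take $X$ as in 6.3. Multiplication by $p$ is bijective on $\mathbb Z_p/k$, as one checks at the two maximal ideals. So the reduced cochains of the powers of $X$ with coefficients in $k$ and in $\mathbb Z_p$ are quasi-isomorphic. Tensor products of $\mathbb Z_p$-modules over $k$ and over $\mathbb Z_p$ also agree. Hence the complexes $G_r$ are the same as over $\mathbb Z_p$, where they vanish.

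Thus $\Theta_*$ is an isomorphism over $k$. But $H^3(X;k)=\mathbb Z_p$ is a proper localization of the domain $k$, so it is not finitely generated.

## References.

[BF] C. Berger and B. Fresse, *Combinatorial operad actions on cochains*, Math. Proc. Cambridge Philos. Soc. 137 (2004).

[Ch] K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. 83 (1977).

[Co] I. G. Connell, *On the group ring*, Canad. J. Math. 15 (1963).

[CT] D. Chataur and J.-C. Thomas, *Operadic Hochschild chain complex and free loop spaces*, arXiv:math/0211415.

[D] W. G. Dwyer, *Strong convergence of the Eilenberg–Moore spectral sequence*, Topology 13 (1974).

[F1] B. Fresse, *The bar complex of an E-infinity algebra*, Adv. Math. 223 (2010).

[F2] B. Fresse, *Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads*, Contemp. Math. 504 (2009).

[GTZ] G. Ginot, T. Tradler and M. Zeinalian, *Higher Hochschild cohomology, brane topology and centralizers of $E_n$-algebra maps*, arXiv:1205.7056.

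[H] M. Hoyois, *The homotopy theory of cyclic homology*, arXiv:1506.07123.

[HS] V. Hinich and V. Schechtman, *On homotopy limit of homotopy algebras*, Lecture Notes in Math. 1289, Springer, 1987.

[J] J. D. S. Jones, *Cyclic homology and equivariant homology*, Invent. Math. 87 (1987).

[K] T. Kadeishvili, *On the homology theory of fibre spaces*, Russian Math. Surveys 35 (1980).

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[MNN] A. Mathew, N. Naumann and J. Noel, *Nilpotence and descent in equivariant stable homotopy theory*, Adv. Math. 305 (2017).

[MSV] J. McClure, R. Schwänzl and R. Vogt, *$THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra*, J. Pure Appl. Algebra 121 (1997).

[Mu] H. J. Munkholm, *The Eilenberg–Moore spectral sequence and strongly homotopy multiplicative maps*, J. Pure Appl. Algebra 5 (1974).

[NT] B. Ndombol and J.-C. Thomas, *On the cohomology algebra of free loop spaces*, Topology 41 (2002). We cite the version arXiv:math/0109145.

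[RS] M. Rivera and S. Saneblidze, *A combinatorial model for the free loop fibration*, Bull. Lond. Math. Soc. 50 (2018).

[Sh] B. Shipley, *Convergence of the homology spectral sequence of a cosimplicial space*, Amer. J. Math. 118 (1996).

[St] *The Stacks Project*, cited by tag.

[U] M. Ungheretti, *Free loop space and the cyclic bar construction*, arXiv:1602.09035.
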